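# The number of stages needed for asymptotically optimal testing with non-iid data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three stages are known to suffice for an asymptotically optimal test of two distributions when the data are iid or satisfy large deviation conditions. The number of stages needed without such conditions is studied. For deterministic stage sizes, a necessary and sufficient condition is obtained under only a weak law of large numbers for the log-likelihood ratio. Under the standard complete convergence assumption, the worst-case number of stages is shown to be of order $L/\log L$, where $L$ is the absolute logarithm of the error probability, even if the stage sizes are adaptive. Under $r$-complete convergence, $r>1$, it is $\log(L/\log L)/\log r+O(1)$. Every integer $K\ge3$ is shown to be the exact number of stages for some pair of Markov chains. When return times have a polynomial tail, any fixed number of stages forces the expected sample size to grow as a power of the inverse error probability. This power, and the gain from adaptive stage sizes, are found exactly for renewal processes and for a queue.

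## 1 Introduction

Wald's Sequential Probability Ratio Test (SPRT) minimizes the expected sample size under two simple hypotheses when the data are iid [16], but it must examine the data after every observation. Where this is impractical, the data are collected in a few groups, or *stages*. The practice goes back to Dodge and Romig [7] and is standard in clinical trials [10]. It raises a basic question: *how many stages are needed to perform as well as a fully sequential test?*

For iid data this was answered by Lorden [12]. Three stages attain the optimal expected sample size under both hypotheses, to first order, as the error probabilities $\alpha,\beta$ go to zero with comparable logarithms. In general two stages do not. See [1] for second-order results with a cost per stage, and [2] for a survey.

For non-iid data, the SPRT remains asymptotically optimal when the normalized log-likelihood ratio converges quickly, or completely [11, 14]. The multistage theory is narrower. Xing and Fellouris [17] extended Lorden's theorem to non-iid data, and in [18] they added stages to handle arbitrarily asymmetric error probabilities. In both works the error probabilities of the fixed-sample-size test are required to decay exponentially, with suitable rate functions. These conditions are sufficient ones, and they leave open whether dependence can itself make more stages necessary.

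We show that it can, and we determine how many are needed. Write $L=|\log(\alpha\wedge\beta)|$.

First, we give a *necessary and sufficient* condition for $K$ deterministic stages to suffice (Theorem 4.1). It assumes only a weak law of large numbers, allows any asymmetry between $\alpha$ and $\beta$, and involves only the sample sizes of fixed-sample-size tests.

Second, we find the number of stages required under the assumptions of the fully sequential theory (Theorem 4.2). In the worst case it is of order $L/\log L$ under complete convergence, and it is $\log(L/\log L)/\log r+O(1)$ under $r$-complete convergence. The lower bounds allow adaptive stage sizes. Thus Lorden's theorem fails in the generality in which the SPRT is optimal.

Third, we consider regenerative data, such as a Markov chain with one row of its transition matrix under test. The answer is governed by the tail of the regeneration time $\xi$ (Theorems 4.3 and 4.4).

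| Tail $\mathsf P(\xi>y)$ | Least number of stages |
|---|---|
| $\exp(-y^c)$, $c>0$, or lighter | at most $3$ |
| reciprocal of the $t$-th fractional iterate of $\exp$, with $0<t<1$, $1/t\notin\mathbb N$ | $\lceil 1/t\rceil+1$ |
| $\exp(-(\log y)^s)$, $s>1$ | $\log(\log L/\log\log L)/\log s+O(1)$ |
| $y^{-p}$, $p>1$ | $\log(L/\log L)/\log\rho+O(1)$ |

The first three rows hold for both deterministic and adaptive stage sizes. In the last row, $\rho=p$ for deterministic sizes. Adaptivity can raise $\rho$, but never beyond $p+1$. We compute $\rho$ from an index that measures how long a period without information persists. We also find the best expected sample size with any fixed number of stages. For example, consider a queue with $p=2$ and $\alpha=\beta$. The best 3-stage test needs $\alpha^{-1/14+o(1)}$ observations on average with deterministic sizes and $\alpha^{-1/20+o(1)}$ with adaptive ones. The sequential optimum is of order $|\log\alpha|$.

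Several ingredients come from earlier work. Assembling a multistage test from fixed-sample-size tests, as in Section 3, is the method of [12, 17, 18]. Doubly exponential grids, and exponents that depend on the number of stages, are familiar from batched bandits [13, 9], where they arise from an unknown gap between means. The scale that we use for fractional iterates is the generalized logarithm of [5].

Section 2 formulates the problem. Section 3 contains a non-asymptotic design and its converse. The main results are in Section 4, examples in Section 5, and open questions in Section 6. The asymptotic results are proved in Appendices A–D.

We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum, $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $x/y$ stays between two positive constants. The expectation of $Z$ on the event $A$ is $\mathsf E[Z;A]$. The positive constants $c,C$ may change from line to line. They may depend on the model and on the constants implicit in the hypotheses. They carry a subscript $\epsilon$ when they also depend on $\epsilon$.

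## 2 Problem formulation

We observe $X_1,X_2,\dots$, whose joint distribution is $\mathsf P_0$ under $H_0$ and $\mathsf P_1$ under $H_1$. To allow randomization we set $\mathcal F_n=\sigma(U,X_1,\dots,X_n)$, where $U$ is uniform and independent of the data under both hypotheses.

### 2.1 Tests

A *test* $(\tau,d)$ consists of a finite stopping time $\tau$ and an $\mathcal F_\tau$-measurable decision $d\in\{0,1\}$. We set

$$\mathcal C(\alpha,\beta)=\{(\tau,d):\ \mathsf P_0(d=1)\le\alpha,\ \ \mathsf P_1(d=0)\le\beta\}.$$

A test is a *$K$-stage test* if there are stopping times $0=N_0\le N_1\le\dots\le N_K=\tau$ such that each $N_{j+1}$ is $\mathcal F_{N_j}$-measurable. Stages may be empty, so early stopping is allowed. We call these tests *adaptive*. The stage sizes are *deterministic* if $\tau$ takes values in a non-random set of at most $K$ positive integers.

### 2.2 The fixed-sample-size test

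Let $n^*(\alpha,\beta)$ be the least $n\in\mathbb N$ for which $\mathcal C(\alpha,\beta)$ contains a test with $\tau\equiv n$. We assume that it is finite for all $\alpha,\beta\in(0,1)$. It is non-increasing in each argument.

### 2.3 Goals

We seek the least $K$ for which $K$-stage tests attain, as $\alpha,\beta\to0$, the optimal expected sample size in $\mathcal C(\alpha,\beta)$ under both hypotheses. When no fixed $K$ does, we also seek the best expected sample size that $K$ stages can achieve.

## 3 The multistage test

In this section nothing further is assumed about the data. Fix $\alpha,\beta\in(0,1)$, target expected sample sizes $\ell_0,\ell_1>0$, and a tolerance $\epsilon>0$.

### 3.1 The stage sizes

Under $\mathsf P_i$, a test can afford a large sample size $N$ if it is reached with probability at most $\epsilon\ell_i/N$. This suggests choosing the stages backwards from the last one. Define

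$$\Phi_0(N)=n^*\Big(\alpha\vee\frac{\epsilon\ell_0}{N},\ \beta\Big)\quad\text{if }N>(1+\epsilon)\ell_0,$$

$$\Phi_1(N)=n^*\Big(\alpha,\ \beta\vee\frac{\epsilon\ell_1}{N}\Big)\quad\text{if }N>(1+\epsilon)\ell_1,$$

and $\Phi_i(N)=0$ otherwise. With $\Phi=\Phi_0\vee\Phi_1$, set

$$M_0=n^*(\alpha,\beta),\qquad M_{j+1}=\Phi(M_j),\qquad K_\epsilon(\alpha,\beta)=\inf\{j:M_j=0\}.\tag{3.1}$$

The map $\Phi$ is non-decreasing and bounded by $M_0$. Hence $(M_j)$ either decreases strictly to zero or becomes constant at a positive value. In the second case $K_\epsilon(\alpha,\beta)=\infty$.

### 3.2 Error control and average sample size

Suppose that $K=K_\epsilon(\alpha,\beta)<\infty$, and put $n_j=M_{K-j}$. At time $n_j$, $1\le j<K$, we proceed as follows.

- If $\Phi_0(n_{j+1})>0$, we apply the fixed-sample-size test that defines it. If that test accepts $H_0$, we stop and accept.
- If we have not stopped and $\Phi_1(n_{j+1})>0$, we apply the test that defines it. If that test rejects $H_0$, we stop and reject.

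Both tests use at most $n_j$ observations. At time $n_K$ we apply the test that defines $n^*(\alpha,\beta)$. By the union bound, the resulting test belongs to $\mathcal C(K\alpha,K\beta)$.

Since $\Phi(n_1)=0$, we have $n_1\le(1+\epsilon)(\ell_0\wedge\ell_1)$. Suppose that $n_{j+1}>(1+\epsilon)\ell_0$. Then $\epsilon\ell_0/n_{j+1}>\alpha$, because $\Phi_0(n_{j+1})\le n_j<M_0$. Therefore $\mathsf P_0(\tau>n_j)\le\epsilon\ell_0/n_{j+1}$, and the value $n_{j+1}$ contributes at most $\epsilon\ell_0$ to $\mathsf E_0[\tau]$. The same argument applies under $\mathsf P_1$. This proves the following.

**Theorem 3.1.** *If $K=K_\epsilon(\alpha,\beta)<\infty$, then $\mathcal C(K\alpha,K\beta)$ contains a $K$-stage test with deterministic stage sizes such that $\mathsf E_i[\tau]\le(1+K\epsilon)\ell_i$ for $i=0,1$.*

### 3.3 A converse

**Theorem 3.2.** *Suppose that $\mathcal C(\alpha/2,\beta/2)$ contains a $K$-stage test with deterministic stage sizes such that*

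$$\mathsf E_i[\tau;\ \tau>(1+\epsilon)\ell_i]\le\epsilon\ell_i/2,\qquad i=0,1.$$

*Then $K_\epsilon(\alpha,\beta)\le K$.*

*Proof.* We may assume that $\tau$ takes values in $\{n_1<\dots<n_K\}$. Put $n_0=0$. Clearly $M_0\le n_K$.

If $n_{j+1}>(1+\epsilon)\ell_0$, then $\mathsf P_0(\tau>n_j)\le\epsilon\ell_0/(2n_{j+1})<1$, and in particular $j\ge1$. Consider the test of sample size $n_j$ that accepts $H_0$ exactly on $\{\tau\le n_j,\ d=0\}$. Its type-II error probability is at most $\beta$. Its type-I error probability is at most

$$\frac\alpha2+\frac{\epsilon\ell_0}{2n_{j+1}}\le\alpha\vee\frac{\epsilon\ell_0}{n_{j+1}}.$$

Thus $\Phi_0(n_{j+1})\le n_j$ for every $0\le j<K$, and likewise for $\Phi_1$. Since $\Phi$ is monotone, induction gives $M_j\le n_{K-j}$. Hence $M_K=0$. ∎

**Remark.** Neither proof uses likelihood ratios. Both theorems therefore hold for composite hypotheses, with probabilities and expectations replaced by their suprema over each hypothesis.

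## 4 Asymptotic analysis

### 4.1 Assumptions on the testing problem

From now on, $\mathsf P_0$ and $\mathsf P_1$ are mutually absolutely continuous on each $\mathcal F_n$, and $\Lambda_n$ is the log-likelihood ratio of $\mathsf P_1$ to $\mathsf P_0$ on $\mathcal F_n$. We assume that, for some $I_0,I_1\in(0,\infty)$,

$$\Lambda_n/n\to-I_0\ \text{ in }\mathsf P_0\text{-probability},\qquad\Lambda_n/n\to I_1\ \text{ in }\mathsf P_1\text{-probability}.\tag{4.1}$$

In (3.1) we always use the targets

$$\ell_0=|\log\beta|/I_0,\qquad\ell_1=|\log\alpha|/I_1.$$

Limits are taken along sequences of pairs with $\alpha,\beta\to0$. Tests in $\mathcal C(\alpha,\beta)$ are called *efficient* if $\mathsf E_i[\tau]\sim\ell_i$ for $i=0,1$. The first assertion of the next lemma is classical [14].

**Lemma 4.1.** *Any tests in $\mathcal C(\alpha,\beta)$ satisfy $\mathsf E_i[\tau]\ge(1-o(1))\ell_i$. Efficient tests also satisfy $\mathsf E_i[\tau;\ \tau>(1+\epsilon)\ell_i]=o(\ell_i)$ for every $\epsilon>0$.*

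*Proof.* Appendix A.

Efficient tests are thus asymptotically optimal among all sequential tests. We call a sequence *balanced* if $|\log\alpha|\asymp|\log\beta|$. This is the regime of Lorden's theorem.

### 4.2 A necessary and sufficient condition

**Theorem 4.1.** *Assume (4.1). Fix $K\in\mathbb N$ and any sequence with $\alpha,\beta\to0$.*

*(i) If, for every $\epsilon>0$, eventually $K_\epsilon(\alpha/K,\beta/K)\le K$, then efficient $K$-stage tests with deterministic stage sizes exist.*

*(ii) If such tests exist, then, for every $\epsilon>0$, eventually $K_\epsilon(2\alpha,2\beta)\le K$.*

*Consequently, take any class of sequences that is closed under multiplication by positive constants. Such tests exist along every sequence in the class if and only if $\limsup K_\epsilon(\alpha,\beta)\le K$ along every sequence in the class, for every $\epsilon>0$.*

**Corollary 4.1.1.** *If (4.1) holds and $n^*(\alpha,\alpha)=O(|\log\alpha|)$, then efficient 3-stage tests with deterministic stage sizes exist along every balanced sequence.*

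*Proofs.* Appendix A.

**Remark.** The corollary needs no rate functions. For instance, suppose that (4.1) holds and that, under each hypothesis, $X$ is a stationary, irreducible, aperiodic and geometrically ergodic Markov chain. The two laws of $(X_1,X_2)$ differ on some set, and the empirical frequency of that set has subgaussian deviations by [6]. So three stages suffice.

In the rest of the paper all sequences are balanced. We say that *the least number of stages is $f(L)+O(1)$* if efficient tests with at most $f(L)+C$ stages exist, and all efficient tests eventually have at least $f(L)-C$ stages.

### 4.3 Complete convergence

For $r\ge1$, consider the one-sided $r$-complete convergence condition

$$\sum_{n\ge1}n^{r-1}\Big[\mathsf P_0(\Lambda_n/n>-I_0+\delta)+\mathsf P_1(\Lambda_n/n\le I_1-\delta)\Big]<\infty\quad\text{for all }\delta>0.\tag{4.2}$$

The case $r=1$, with almost sure convergence in (4.1), is the usual condition for the SPRT to be efficient [14]. It is the assumption on the testing problem in [17], before the large deviation conditions are added.

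**Theorem 4.2.** *Let $r\ge1$.*

*(i) Under (4.1) and (4.2), there are efficient tests with deterministic stage sizes and*

$$K\le(1+o(1))\frac{L}{\log L}\quad(r=1),\qquad K\le\frac{\log(L/\log L)}{\log r}+O(1)\quad(r>1).$$

*(ii) There are two stationary ergodic processes on three symbols that satisfy (4.2), and (4.1) almost surely, with the following property. All adaptive $K$-stage tests in $\mathcal C(\alpha,\beta)$ with $\mathsf E_0[\tau]=O(L)$ have*

$$K\ge\frac{cL}{\log L}\quad(r=1),\qquad K\ge\frac{\log(L/\log L)}{\log r}-O(1)\quad(r>1).$$

*Proof.* Appendix B.

### 4.4 Regenerative data

Theorem 4.2 concerns the worst case. We next obtain the answer for individual models. Throughout, *regenerative* means that there are finite stopping times $0=S_0<S_1<\cdots$ and a constant $b$ such that, under each $\mathsf P_i$:

- the pairs $(\xi_k,\eta_k)=(S_k-S_{k-1},\ \Lambda_{S_k}-\Lambda_{S_{k-1}})$ are identically distributed, and $(\xi_k,\eta_k)$ is independent of $\mathcal F_{S_{k-1}}$;
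- $\mu_i=\mathsf E_i[\xi_1]$ is finite, and $\eta_1$ is not almost surely zero;
- $|\Lambda_n-\Lambda_{S_k}|\le b$ whenever $S_k\le n\le S_{k+1}$.

The last condition says that a cycle carries a bounded amount of information. Jensen's inequality gives $\mathsf E_0[\eta_1]<0<\mathsf E_1[\eta_1]$, so (4.1) holds almost surely with $I_i=|\mathsf E_i[\eta_1]|/\mu_i$. We write

$$\bar F(y)=\mathsf P_0(\xi_1>y).$$

By a change of measure, $\mathsf P_1(\xi_1>y)$ is within a factor $e^b$ of $\bar F(y)$.

To measure tails, let $\lambda(x)=x$ on $[0,1]$, $\lambda(x)=1+\lambda(\log x)$ for $x>1$, and $\lambda(\infty)=\infty$. Exponentiation adds $1$ to $\lambda$. Hence $y\mapsto\lambda^{-1}(\lambda(y)+t)$ is a $t$-th fractional iterate of the exponential function. Let $t_-$ and $t_+$ be the lower and upper limits of

$$\lambda\big(1/\bar F(y)\big)-\lambda(y)\qquad\text{as }y\to\infty.$$

**Theorem 4.3.** *Suppose that the data are regenerative.*

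*(i) If $K\ge3$ and $t_->1/(K-1)$, then efficient $K$-stage tests with deterministic stage sizes exist along every balanced sequence.*

*(ii) If $K\ge2$ and $t_+<1/(K-1)$, then there is a balanced sequence along which no adaptive $K$-stage tests are efficient.*

*(iii) If $-\log\bar F(y)\asymp(\log y)^s$ with $s>1$, then the least number of stages, for both deterministic and adaptive sizes, is*

$$\frac{\log(\log L/\log\log L)}{\log s}+O(1).$$

*Proof.* Appendix C.

**Corollary 4.3.1.** *If $t_-=t_+=t\in(0,1)$ and $1/t\notin\mathbb N$, then the least $K$ that suffices along all balanced sequences is $\lceil1/t\rceil+1$, for both deterministic and adaptive sizes.*

**Remark.** The threshold for Lorden's theorem is therefore $t=1/2$. It occurs when $1/\bar F$ is a *half-exponential* function, that is, one whose composition with itself is the exponential. Weibull tails lie on the favorable side of this threshold. Lognormal tails do not.

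### 4.5 Polynomial tails and the gain from adaptivity

Suppose now that the data are regenerative and

$$\bar F(y)\asymp y^{-p}\quad(y\ge1),\qquad p>1.\tag{4.3}$$

An adaptive test can exploit whatever the data reveal about the length of the current cycle. We describe this through an adapted process $W_n\ge1$ with $W_{S_k}=1$, which plays the role of the visible time scale of that cycle. Let $R_n$ be the time from $n$ to the first regeneration strictly after $n$, and put

$$Y_n=\max\{R_n,\,W_n,\dots,W_{n+R_n}\},\qquad B(n,m)=\{|\Lambda_{n+m}-\Lambda_n|\le3b\}.$$

We say that the data have *persistence index* $a\in[0,p]$ if such a process satisfies the following two conditions.

**(P1)** If $a>0$: for all integers $n,m\ge0$ and all real $w\ge1$, on $\{W_n\ge w\}$,

$$\mathsf P_0\big(B(n,m),\ W_{n+m}\ge c(w\vee m)\mid\mathcal F_n\big)\ge c\,w^a(w\vee m)^{-p}.$$

**(P2)** If $a<p$: for some constant $C_1$, all $n$, and $i=0,1$,

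$$\mathsf P_i(Y_n>y\mid\mathcal F_n)\le C_1W_n^a\,y^{-p}\qquad\text{whenever }y\ge C_1W_n.$$

Roughly, a cycle of visible scale $w$ reaches a larger scale $m$ with probability of order $w^am^{-p}$. Section 5 gives examples with $a=p$, $a=0$ and $a=1$.

For $a\in[0,p]$ define

$$u_{-1}=0,\quad u_0=1,\quad u_{k+1}=(1+p)u_k-a\,u_{k-1},\qquad\rho=\frac{1+p+\sqrt{(1+p)^2-4a}}{2}.\tag{4.4}$$

**Theorem 4.4.** *Suppose that the data are regenerative and (4.3) holds. Consider the following two statements.*

*(A) For every fixed $K\ge1$, as $\alpha\to0$, the infimum of $\mathsf E_0[\tau]\vee\mathsf E_1[\tau]$ over $K$-stage tests in $\mathcal C(\alpha,\alpha)$ is*

$$\alpha^{-(1+o(1))/(u_K-1)}.$$

*(B) The least number of stages is*

$$\frac{\log(L/\log L)}{\log\rho}+O(1).$$

*Then:*

*(i) For deterministic stage sizes, both statements hold with $a=p$.*

*(ii) For adaptive stage sizes, both hold with $a$ equal to the persistence index, whenever the data have one.*

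*(iii) For adaptive stage sizes, the lower bounds in both always hold with $a=0$.*

*Proof.* Appendix D.

**Remarks.** 1) The lower bounds in (A) hold for $\mathsf E_0[\tau]$ alone. Those in (B) hold for all tests with $\mathsf E_0[\tau]=O(L)$. With fewer stages, a test cannot even be optimal up to a constant factor.

2) We have $\rho=p$ for $a=p$ and $\rho=p+1$ for $a=0$. So adaptivity reduces the number of stages by an asymptotic factor of at most $\log(1+p)/\log p$. Subsection 5.2 shows that this factor is attained.

## 5 Examples

### 5.1 Testing one row of a transition matrix

Let $X$ be a positive recurrent Markov chain on a countable space, started at a state $o$. Suppose that the two transition matrices differ only in row $o$, and that the two versions of this row have ratio between $e^{-b}$ and $e^b$. The two-state case is an example in [17].

The log-likelihood ratio changes only on transitions from $o$. The data are therefore regenerative, with $S_k$ the visits to $o$, and $\bar F$ is the tail of the return time.

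Every non-degenerate law on $\mathbb N$ with finite mean can occur. To see this, take the *countdown chain* on $\{0,1,\dots\}$, which jumps from $0$ to $\xi-1$ and otherwise decreases by one. The hypotheses specify two different laws for $\xi$ with bounded ratio. Given $K\ge3$, choose

$$1/\bar F(y)=\lambda^{-1}(\lambda(y)+t)\ \text{ for large integers }y,\qquad\frac1{K-1}<t<\frac1{K-2}.$$

By Corollary 4.3.1, this problem needs *exactly $K$ stages*.

### 5.2 Testing a renewal process

Let the gaps of a renewal process have law $f_i$ under $H_i$. Assume that $f_0\ne f_1$, that $|\log(f_1/f_0)|\le b$, and that (4.3) holds.

Suppose first that $X_n$ only indicates whether a renewal occurs at time $n$. Within a cycle, $\Lambda_n-\Lambda_{S_k}$ is the logarithm of a ratio of tail probabilities or of masses. So the data are regenerative. Let $W_n$ be the maximum of $1$ and the time since the last renewal. On $\{W_n\ge w\}$, the conditional probability of no renewal in $(n,n+m]$ is at least

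$$c\Big(\frac{W_n}{W_n+m}\Big)^p\ge c\Big(\frac{w}{w\vee m}\Big)^p.$$

On that event $B(n,m)$ holds and $W_{n+m}\ge w\vee m$. The persistence index is thus $p$, and adaptivity improves neither (A) nor (B).

Suppose instead that the date of the next renewal is announced one step after each renewal. The data then form the countdown chain. Take $W_n=X_n\vee1$. If $X_n\ge1$, then $Y_n=W_n$. If $X_n=0$, then $Y_n$ is the next gap. Hence (P2) holds with $a=0$, and adaptivity gives the largest possible gain.

### 5.3 Testing a queue

Let $X_0=0$, and let $X_{n+1}=X_n-1+Z_{n+1}$ when $X_n\ge1$. The arrivals $Z_n$ are iid non-negative integers with mean $\nu<1$ and $\mathsf P(Z_1>y)\asymp y^{-p}$. From the empty state, the next state has law $g_i$ under $H_i$. We assume that $g_0\ne g_1$ and that both are within constant factors of the law of $Z_1$.

This is a case of Subsection 5.1. We show that (4.3) holds and that the persistence index is $1$, with $W_n=X_n\vee1$.

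*Condition (P2).* The queue decreases by at most one per step, so $Y_n=R_n$. Let $X_n=x\ge1$, and let $y\ge2x/(1-\nu)$ be an integer. We use the truncation method of [8].

By Wald's identity, the conditional mean of $R_n$ is $x/(1-\nu)$. So, for fixed $\delta>0$, the probability that some arrival exceeds $\delta y$ before the queue empties is $O(xy^{-p})$.

If there is no such arrival and $R_n>y$, then the next $y$ arrivals, truncated at $\delta y$, have a sum exceeding $\nu y+(1-\nu)y/2$. Bennett's inequality [4] implies that independent centered summands, bounded above by $M$ and with total variance at most $\sigma^2$, have sum at least $z$ with probability at most $(e\sigma^2/(zM))^{z/M}$. For $\gamma\in(1,p\wedge2)$ we may take $\sigma^2=y(\delta y)^{2-\gamma}\,\mathsf E[Z_1^\gamma]$. The resulting bound is

$$\big(C(\delta y)^{1-\gamma}\big)^{(1-\nu)/(2\delta)},$$

which is $O(y^{-p})$ for small $\delta$. This proves (P2) for $x\ge1$.

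For $x=0$, conditioning on the first step gives

$$\mathsf P_i(\xi_1>y)\le\mathsf P_i(X_1>cy)+C\,\mathsf E_i[X_1]\,y^{-p}\le Cy^{-p}.$$

Since also $\xi_1>X_1$, (4.3) follows.

*Condition (P1).* Let $W_n\ge w$. If $m\le w/2$, then surely $\Lambda_{n+m}=\Lambda_n$ and $W_{n+m}\ge w/2$.

If $m>w/2$ and $X_n\ge1$, the next $\lceil w/2\rceil\le m$ steps all start from a non-empty queue. With probability at least $cw(w\vee m)^{-p}$, one of them brings more than $2(w\vee m)$ arrivals. The queue then stays non-empty up to time $n+m$, and $X_{n+m}\ge w\vee m$. If $X_n=0$, then $w=1$ and the same argument applies to the first step.

The exponents for adaptive tests are summarized below. The first row also gives those for deterministic stage sizes in all three models.

| Model | $a$ | $u_K$ | $\rho$ |
|---|---|---|---|
| Renewal process | $p$ | $1+p+\dots+p^K$ | $p$ |
| Queue | $1$ | $(\rho^{K+1}-\rho^{-K-1})/(\rho-\rho^{-1})$ | larger root of $\rho+\rho^{-1}=1+p$ |
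| Announced renewals | $0$ | $(1+p)^K$ | $1+p$ |

## 6 Conclusion

Three stages suffice for iid data because long periods without information are exponentially rare. For dependent data, the number of stages is obtained by iterating a map, and three is only the first level of an infinite hierarchy. Recursion (3.1) decides the question for deterministic stage sizes. Theorems 4.2–4.4 give explicit answers, with matching lower bounds for adaptive tests.

Two questions remain open. We have no analogue of Theorem 4.1 for adaptive stage sizes and arbitrary data. Also, Theorem 4.3 does not cover the boundary cases $1/t\in\mathbb N$.

## Appendix A

**Proof of Lemma 4.1.** Let $\delta\in(0,1)$ and $n=\lfloor(1-\delta)\ell_1\rfloor$. A change of measure on the event $\{\tau\le n,\ d=1\}\in\mathcal F_n$ gives

$$\mathsf P_1(\tau\le n)\le\beta+\alpha e^{(1+\delta)nI_1}+\mathsf P_1\big(\Lambda_n>(1+\delta)nI_1\big).$$

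The middle term is at most $\alpha^{\delta^2}$, so the right-hand side goes to zero. With $Q=\tau/\ell_1$, it follows that $\mathsf E_1[(1-Q)^+]\to0$. This proves the first claim.

If $\mathsf E_1[Q]\to1$, then also $\mathsf E_1[(Q-1)^+]\to0$. The second claim follows from

$$\mathsf E_1[Q;\ Q>1+\epsilon]\le(1+1/\epsilon)\,\mathsf E_1[(Q-1)^+].$$

The proof under $\mathsf P_0$ is symmetric. ∎

**Proof of Theorem 4.1.** Multiplying $\alpha,\beta$ by a constant changes each $\ell_i$ by a factor $1+o(1)$. For (i), apply Theorem 3.1 at $(\alpha/K,\beta/K)$ and let $\epsilon\to0$ slowly. For (ii), Lemma 4.1 shows that the hypothesis of Theorem 3.2 eventually holds at $(2\alpha,2\beta)$. ∎

**Proof of Corollary 4.1.1.** Fix $\epsilon$. We have $M_0\le CL$, so $\epsilon\ell_i/N\ge c_\epsilon$ for all $N\le M_0$.

Take $n=\lfloor(1+\epsilon)\ell_1\rfloor$ and reject $H_0$ when $\Lambda_n\ge|\log\alpha|$. This test has type-I error probability at most $\alpha$, and its type-II error probability goes to zero by (4.1). Hence, eventually, $\Phi_1(N)\le(1+\epsilon)\ell_1$ for all $N\le M_0$. Similarly, $\Phi_0(N)\le(1+\epsilon)\ell_0$.

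It follows in turn that $M_1\le(1+\epsilon)(\ell_0\vee\ell_1)$, that $M_2\le(1+\epsilon)(\ell_0\wedge\ell_1)$, and that $M_3=0$. Now apply Theorem 4.1. ∎

## Appendix B

All remaining upper bounds are obtained by inspecting an SPRT at a few times. Let

$$T=\inf\{n:\ \Lambda_n\notin(\log(\beta/2),\,\log(2/\alpha))\}.$$

A *schedule* is a sequence of looks $N_1\le\dots\le N_K$, each determined by the data available at the previous one. The associated test stops at the first look that is at least $T$ and reports the decision of the SPRT. If $T>N_K$, it stops at $N_K$ and decides arbitrarily. For $\epsilon\in(0,1)$ put

$$n_1=\lceil(1+\epsilon)(\ell_0\wedge\ell_1)\rceil,\qquad n_2=\lceil(1+\epsilon)(\ell_0\vee\ell_1)\rceil.$$

**Lemma B.1.** *Suppose that, for each $\epsilon$ and all large $L$, there is a schedule with $N_1=n_1$, $N_2=n_2$ and, for $i=0,1$,*

$$\mathsf P_i(T>N_K)\le e^{-L}/4,\qquad\sum_{j=2}^{K-1}\mathsf E_i[N_{j+1}-N_j;\ T>N_j]=o(L).\tag{B.1}$$

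*If $K\le f(L)$ with $f$ independent of $\epsilon$, then there are efficient tests with at most $f(L)$ stages. Their stage sizes are deterministic if the schedules are.*

*The same holds with $T\wedge S$ in place of $T$, for any stopping time $S$ such that $\mathsf P_i(T>S)\le e^{-L}/4$, $i=0,1$.*

*Proof.* By Wald's inequalities, the SPRT has error probabilities at most $\alpha/2$ and $\beta/2$. Each truncation adds at most $e^{-L}/4$, so the test belongs to $\mathcal C(\alpha,\beta)$. Moreover,

$$\mathsf E_i[\tau]\le(1+\epsilon)\ell_i+1+n_2\,\mathsf P_i\big(T>(1+\epsilon)\ell_i\big)+o(L).$$

The probability goes to zero by (4.1), and $n_2\asymp\ell_i\asymp L$. Let $\epsilon\to0$ slowly. ∎

**Proof of Theorem 4.2(i).** Put $n'=\lceil(1+\epsilon/2)(\ell_0\vee\ell_1)\rceil$. Choose $\delta>0$ with $(1+\epsilon/2)(I_i-\delta)>I_i$ for both $i$. For large $L$ and $k\ge n'$, the event $\{T>k\}$ implies $-I_0+\delta<\Lambda_k/k\le I_1-\delta$. By (4.2),

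$$\omega:=\max_i\sum_{k\ge n'}k^{r-1}\,\mathsf P_i(T>k)\to0.$$

Since $\mathsf P_i(T>k)$ is non-increasing in $k$, for $n\ge n_2$ we have

$$n^r\,\mathsf P_i(T>n)\le C_\epsilon\sum_{n'\vee(n/2)\le k\le n}k^{r-1}\,\mathsf P_i(T>k).\tag{B.2}$$

In particular, eventually $\mathsf P_i(T>n)\le n^{-r}$ for all $n\ge n_2$.

If $r>1$, take $n_{j+1}=\lceil n_j^r\rceil$ for $j\ge2$, until $n_K^r\ge4e^L$. This uses $\log(L/\log L)/\log r+O(1)$ looks, and the sum in (B.1) is at most $2K=o(L)$.

If $r=1$, take $n_{j+1}=\lceil L\rceil n_j$ until $n_K\ge4e^L$. This uses $(1+o(1))L/\log L$ looks. The ranges of summation in (B.2) are disjoint for different $n_j$. So the sum in (B.1) is at most $C_\epsilon\lceil L\rceil\omega=o(L)$. ∎

**Proof of Theorem 4.2(ii).** *The processes.* Take a stationary renewal process whose gap law has full support on $\mathbb N$, mean $\mu$, and $\mathsf P(\xi>n)\asymp n^{-r-1}(\log n)^{-2}$ for $n\ge2$. Its first renewal time $\Delta\ge1$ satisfies $\mathsf P(\Delta=n)=\mathsf P(\xi\ge n)/\mu$. Hence

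$$h(n):=\mathsf P(\Delta>n)\asymp(1+n)^{-r}(\log(2+n))^{-2}.$$

Put $X_n=0$ away from renewals. At each renewal let $X_n$ be an independent sign, equal to $+1$ with probability $1/3$ under $\mathsf P_0$ and $2/3$ under $\mathsf P_1$. Both processes are stationary and ergodic, and $\Lambda_n=(\log2)\sum_{k\le n}X_k$. Thus (4.1) holds almost surely with $I_0=I_1=(\log2)/(3\mu)$.

To check (4.2), fix a small $\delta>0$ and let $k=\lfloor(1-\delta)n/\mu\rfloor$. If there are at most $k$ renewals by time $n$, then either $\Delta>\delta n/2$, or a sum of $k$ gaps exceeds its mean by $\delta n/2$. The first probability is summable against $n^{r-1}$ by the formula for $h$. So is the second, by the Baum–Katz theorem [3]: since $\mathsf E[\xi^{r+1}]<\infty$,

$$\sum_kk^{r-1}\,\mathsf P(|\xi_1+\dots+\xi_k-k\mu|>\delta'k)<\infty\quad\text{for all }\delta'>0.$$

Given more than $k$ renewals, the average of the signs is within $\delta$ of its mean, except with exponentially small probability. As $\delta$ is arbitrary, (4.2) follows.

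*The lower bound.* Take a $K$-stage test in $\mathcal C(\alpha,\beta)$ with $\mathsf E_0[\tau]\le V=CL$. Let $m_j=m_j(U)$ be its looks when all observations are zero, with $m_0=0$. On $\{\Delta>m_j\}$ we have $N_{j+1}=m_{j+1}$. Therefore

$$\mathsf E_0[\tau\mid U]\ge\max_{j<K}\,m_{j+1}h(m_j).$$

The event $\{\Delta>m_K\}$ belongs to $\mathcal F_\tau$, and $\Lambda_\tau=0$ on it. Hence $\mathsf E[h(m_K)]\le\alpha+\beta$.

We have $\mathsf E_0[\tau\mid U]\le2V$ with probability at least $1/2$. So some value of $U$ satisfies both

$$m_{j+1}\le2V/h(m_j)\ \text{ for all }j<K,\qquad h(m_K)\le2(\alpha+\beta).$$

The second inequality gives $m_K\ge e^{cL}$. While $m_j\le e^{cL}$, the first gives $1+m_{j+1}\le L^4(1+m_j)^r$ for large $L$. Consequently

$$4(1+r+\dots+r^{K-1})\log L\ge cL,$$

which yields both bounds. ∎

## Appendix C

We first collect some facts about regenerative data.

*Upper tails.* If $k\ge(1+\epsilon/2)\ell_i/\mu_i$ and $L$ is large, Hoeffding's inequality for the bounded variables $\eta_1,\dots,\eta_k$ gives $\mathsf P_i(T>S_k)\le e^{-c_\epsilon k}$. Thus

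$$\mathsf P_i(T>n)\le e^{-c_\epsilon k}+\mathsf P_i(S_k>n).\tag{C.1}$$

*Periods without information.* For all $n,m\ge0$,

$$\mathsf P_0(B(n,m)\mid\mathcal F_n)\ge\bar F(m).\tag{C.2}$$

Indeed, let $S_k$ be the first regeneration at or after $n$. The next cycle is independent of $\mathcal F_n$ and is longer than $m$ with probability $\bar F(m)$. In that case $n\in[S_{k-1},S_k]$ and $n+m\in[S_{k-1},S_{k+1}]$, where $S_{-1}=0$. So $B(n,m)$ holds.

By splitting over countably many values, (C.2), (P1) and (P2) remain valid when $n$ is a finite stopping time and $m$ is measurable at that time.

*Change of measure.* Every test in $\mathcal C(\alpha,\beta)$ satisfies, for $z\ge0$,

$$\mathsf P_0(\Lambda_\tau\ge-z)\le\alpha+\mathsf P_0(\Lambda_\tau\ge-z,\ d=0)\le\alpha+\beta e^z.\tag{C.3}$$

*One stage of an adaptive test.* Let $\mathsf E_0[\tau]\le V$, and let $A_j\in\mathcal F_{N_j}$ have $\mathsf P_0(A_j)\ge q_j$. Put $x_j=2V/q_j$. By Markov's inequality,

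$$\mathsf P_0(A_j,\ N_{j+1}-N_j\le x_j)\ge q_j/2.\tag{C.4}$$

By (C.2), there is then an event $A_{j+1}\subset A_j$ in $\mathcal F_{N_{j+1}}$ on which $|\Lambda_{N_{j+1}}-\Lambda_{N_j}|\le3b$, with probability at least $q_{j+1}:=q_j\bar F(x_j)/2$. In terms of $x_j$,

$$x_{j+1}=2x_j/\bar F(x_j).\tag{C.5}$$

*The function $\lambda$.* It is increasing, and $\lambda'(x)\le1/x$ for $x\ge1$. Since $\lambda(x^\theta)=2+\lambda(\log\log x+\log\theta)$ for large $x$,

$$\lambda(x^\theta)-\lambda(x)\to0\quad\text{as }x\to\infty,\ \text{ for each }\theta>0.\tag{C.6}$$

**Proof of Theorem 4.3.** For $n\ge n_2$, apply (C.1) with

$$k=\Big\lceil\frac{(1+\epsilon/2)\,n}{(1+\epsilon)\mu_i}\Big\rceil.$$

Then $k\le n$ and $n-k\mu_i\ge c_\epsilon n$. Truncate the cycle lengths at $n^{1/4}$. By Hoeffding's inequality, the truncated sum exceeds $n$ with probability at most $e^{-c_\epsilon\sqrt n}$. So, for large $L$ and all $n\ge n_2$,

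$$\mathsf P_i(T>n)\le e^bn\bar F(n^{1/4})+e^{-n^{1/3}}=:1/G(n).$$

For the upper bounds we use the schedule $n_{j+1}=\lfloor G(n_j)\rfloor$, $j\ge2$, continued until $G(n_j)\ge4e^L$. Each term of the sum in (B.1) is at most $1$, so it remains only to count the looks.

(i) Choose $t$ with $1/(K-1)<t<t_-\wedge1$. By (C.6), $1/\bar F$ grows faster than every power. Hence, for large $n$,

$$\lfloor G(n)\rfloor\ge\min\{1/\bar F(n^{1/4}),\ e^{n^{1/3}}\}^{1/2}.$$

Using (C.6) again, $\lambda(\lfloor G(n)\rfloor)\ge\lambda(n)+t$ for large $n$. Therefore

$$\lambda(G(n_K))\ge\lambda(L)+(K-1)t-o(1).$$

Since $\lambda(4e^L)=\lambda(L)+1+o(1)$, at most $K$ looks are needed.

(ii) Take a sequence with $\ell_0=4\ell_1$, and suppose that $K$-stage tests are efficient along it. The first look $N_1$ depends only on $U$, and its mean is at most $\mathsf E_1[\tau]\sim\ell_0/4$. Hence $\mathsf P_0(N_1\le\ell_0/2)\ge1/2-o(1)$. By the strong law,

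$$\mathsf P_0\Big(\min_{n\le\ell_0/2}\Lambda_n\ge-\tfrac23|\log\beta|\Big)\to1.$$

So $A_1=\{\Lambda_{N_1}\ge-\tfrac23|\log\beta|\}$ eventually has probability at least $q_1=1/3$.

Take $V=2\ell_0$, so that $x_1\asymp L$, and apply (C.5) for $j=1,\dots,K-1$. On $A_K$ we have $\Lambda_\tau\ge-\tfrac23|\log\beta|-3bK$. By (C.3),

$$q_K\le\alpha+\beta^{1/3}e^{3bK}\le e^{-cL},\qquad\text{so}\qquad\lambda(x_K)\ge\lambda(L)+1-o(1).$$

On the other hand, $x\bar F(x)\to0$ because $\mu_0<\infty$, so $x_{j+1}\le\bar F(x_j)^{-2}$. By (C.6),

$$\lambda(x_K)\le\lambda(L)+(K-1)t_++o(1).$$

This contradicts $(K-1)t_+<1$.

(iii) Here $\log G(n)\ge c(\log n)^s$, so $\log\log n_{j+1}\ge s\log\log n_j-C$. Thus $\log\log n_j\ge s^{j-2}(\log\log L-C)$. The schedule ends before this quantity exceeds $\log(2L)$, which gives the upper bound.

For the lower bound, we may assume that $K\le|\log\beta|/(6b)$. Start (C.5) from the whole sample space, with $q_0=1$ and $V=CL$. By (C.3), $q_K\le\alpha+\sqrt\beta$, so $\log\log x_K\ge\log L-C$. But (C.5) gives $\log\log x_{j+1}\le s\log\log x_j+C$, and hence $\log\log x_K\le s^K(\log\log L+C)$. Comparing the two bounds completes the proof. ∎

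## Appendix D

Here we prove Theorem 4.4. By induction,

$$u_{j+1}-pu_j=u_j-au_{j-1}\ge u_j-pu_{j-1}\ge1.$$

The roots of $x^2-(1+p)x+a$ are $\rho\in[p,p+1]$ and a number in $[0,1]$. Consequently

$$u_{j-1}\le u_j/p,\qquad u_0+\dots+u_{j-1}\le u_j/(p-1),\qquad u_j\asymp\rho^j.\tag{D.1}$$

### D.1 Lower bounds

Take a $K$-stage test in $\mathcal C(\alpha,\beta)$ with $\mathsf E_0[\tau]\le V$, where $V\ge1$. Put $q^*=\alpha+\beta e^{3bK}$. In each part of the theorem, with the corresponding $a$, we show that

$$(u_K-1)\log(2V)+Cu_K\log L\ge-\log q^*.\tag{D.2}$$

This implies the lower bounds. For fixed $K$ and $\alpha=\beta$, it gives $\log V\ge(1-o(1))L/(u_K-1)$, as required in (A). For (B), take $V=O(L)$. We may assume that $K\le|\log\beta|/(6b)$. Then $-\log q^*\ge cL$, and (D.1)–(D.2) give $\rho^K\ge cL/\log L$.

*Deterministic sizes ($a=p$).* Let the possible sample sizes be $n_1<\dots<n_K$, so that $n_1\le V$. By (C.3),

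$$\mathsf P_0(\xi_1>n_j,\ \tau\le n_j)\le\alpha+\beta e^b\le q^*.$$

If $\bar F(n_j)>2q^*$, it follows that $\mathsf P_0(\tau>n_j)\ge\bar F(n_j)/2$. Then $j<K$ and $n_{j+1}\le CVn_j^p$. So there is a first $j\le K$ with $\bar F(n_j)\le2q^*$, and for this $j$,

$$-\log q^*-C\le p\log n_j\le p\,u_{j-1}\log(CV).$$

Since $pu_{K-1}=u_K-1$ when $a=p$, (D.2) follows.

*Adaptive sizes, $a=0$.* Start (C.5) from $q_0=1$. Then $x_{j+1}\le Cx_j^{1+p}$, so $\log x_K\le(1+p)^K(\log(2V)+C)$. By (C.3), $q_K\le q^*$, and (D.2) follows. This argument uses no persistence index, so it also proves part (iii).

*Adaptive sizes, index $a>0$.* We may assume that $V\le e^L$ and $q^*<1$, since otherwise (D.2) is immediate. We construct decreasing events $A_j\in\mathcal F_{N_j}$, now with $q_j=\mathsf P_0(A_j)$, and numbers $w_j\in[1,2V/q_j]$, such that

$$W_{N_j}\ge w_j\quad\text{and}\quad|\Lambda_{N_j}|\le3bj\qquad\text{on }A_j.$$

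We start from the whole sample space with $w_0=1$, and continue as long as $q_j>q^*$. By (C.3), the construction ends at some $j\le K$.

Suppose that $q_j>q^*\ge e^{-L}$. By (C.4), on a part of $A_j$ of probability at least $q_j/2$, the quantity $w_j\vee(N_{j+1}-N_j)$ lies in $[w_j,2V/q_j]$. This range is covered by at most $CL$ dyadic intervals. So there is a number $\sigma_j\in[w_j,2V/q_j]$ such that the quantity lies in $[\sigma_j,2\sigma_j)$ on an $\mathcal F_{N_j}$-measurable part of $A_j$ of probability at least $cq_j/L$.

Apply (P1) on that part, with $w=w_j$. We obtain $A_{j+1}$ and $w_{j+1}$ with the required properties and

$$q_{j+1}\ge c\,q_j\,w_j^a\,\sigma_j^{-p}/L,\qquad w_{j+1}=1\vee c\sigma_j\le\sigma_j.$$

Put

$$y_j=\log(2V/q_j),\qquad z_j=y_j-a\log w_j.$$

Since $0\le\log\sigma_j\le y_j$ and $a\le p$,

$$y_{j+1}\le p\,y_j+z_j+\log(CL),\qquad z_{j+1}\le(p-a)y_j+z_j+\log(CL),$$

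with $y_0=z_0=\log(2V)$. The matrix

$$\begin{pmatrix}p&1\\p-a&1\end{pmatrix}$$

has non-negative entries. By (4.4), its $j$-th power maps $(1,1)$ to $(u_j,\ u_j-au_{j-1})$. Hence, by (D.1),

$$y_j\le u_j\log(2V)+(u_0+\dots+u_{j-1})\log(CL)\le u_K\big(\log(2V)+C\log L\big).$$

At the last step, $y_j\ge\log(2V)-\log q^*$. This proves (D.2).

### D.2 Upper bounds

By Hoeffding's inequality, we can choose $k_0=\lceil CL\rceil$ so that $S=S_{k_0}$ satisfies $\mathsf P_i(T>S)\le e^{-L}/4$. We inspect the SPRT truncated at $S$, as in Lemma B.1.

Let $D=CL$ with $C$ large. Given parameters $m_0$ and $v$, set $m_{-1}=\bar q_0=1$ and

$$\bar q_{j+1}=D\,m_j^{-p}\,m_{j-1}^a\,\bar q_j,\qquad m_{j+1}=v/\bar q_{j+1}\qquad(j\ge0).$$

Then $m_1=vm_0^p/D$, and $m_{j+1}=m_j^{1+p}/(Dm_{j-1}^a)$ for $j\ge1$. Solving this recursion gives

$$\log m_j=u_j\log m_0-u_{j-1}\log(m_0/v)-(u_0+\dots+u_{j-1})\log D.\tag{D.3}$$

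The parameters chosen below make every $m_j\ge1$. When $a<p$, they also satisfy $vm_0^{p-1}\ge D$ and $m_0^{p-a}\ge D$. Then $(m_j)$ is non-decreasing, because $m_1\ge m_0$ and

$$m_{j+1}/m_j=(m_j/m_{j-1})^a\,m_j^{p-a}/D.$$

We now construct looks $0=\tilde N_0<\tilde N_1<\cdots$, with $\tilde N_1$ deterministic and of order $Lm_0$, such that for $j\ge1$ and $i=0,1$,

$$\mathsf P_i(S>\tilde N_j)\le\bar q_j,\qquad\mathsf E_i[\tilde N_{j+1}-\tilde N_j;\ S>\tilde N_j]\le CLv.\tag{D.4}$$

*The case $a=p$.* Take the deterministic looks $\tilde N_{j+1}=\tilde N_j+k_0\lceil m_j\rceil$. If $S>\tilde N_{j+1}$, then one of the first $k_0$ cycles is longer than $m_j$. This has probability at most

$$Dm_j^{-p}\le D^{j+1}m_j^{-p}=\bar q_{j+1}.$$

Since $m_j\bar q_j=v$, (D.4) follows. This case uses no persistence index.

*The case $a<p$.* Take the adaptive looks

$$\tilde N_{j+1}=\tilde N_j+k_0\lceil C_1W_{\tilde N_j}+m_j\rceil.$$

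On $\{S>\tilde N_j\}$, the regenerations divide $[\tilde N_j,S]$ into at most $k_0$ pieces. Let $Y^*$ be the largest value of $Y_n$ over the left endpoints $n$ of these pieces. Apply (P2) at $\tilde N_j$ and at the later regenerations, where $W=1$. This gives

$$\mathsf P_i(Y^*>y\mid\mathcal F_{\tilde N_j})\le C_1k_0W_{\tilde N_j}^a\,y^{-p}\qquad\text{for }y\ge C_1W_{\tilde N_j}.$$

If $S>\tilde N_{j+1}$, then $Y^*>C_1W_{\tilde N_j}+m_j$ and $W_{\tilde N_{j+1}}\le Y^*$. Each $\theta\in\{0,1,a\}$ is smaller than $p$, so integrating the tail bound yields

$$\mathsf E_i[W_{\tilde N_{j+1}}^\theta;\ S>\tilde N_{j+1}]\le D\,m_j^{\theta-p}\ \mathsf E_i[W_{\tilde N_j}^a;\ S>\tilde N_j].$$

By induction, starting from $W_0=1$,

$$\mathsf E_i[W_{\tilde N_j}^\theta;\ S>\tilde N_j]\le m_{j-1}^\theta\,\bar q_j,\qquad\theta\in\{0,1,a\}.$$

The case $\theta=0$ is the first part of (D.4). The cases $\theta=0$ and $\theta=1$ bound the expectation in the second part by $Ck_0(m_{j-1}+m_j)\bar q_j\le CLv$.

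*Statement (A).* Fix $K$, let $\alpha=\beta$, and take

$$m_0=v=(L^{C_2}/\alpha)^{1/(u_K-1)}.$$

By (D.1) and (D.3), $\log m_K\ge u_K(\log v-C\log L)$. Hence $\bar q_K=v/m_K\le\alpha/4$ if $C_2$ is large enough, depending on $K$. The test with looks $\tilde N_1,\dots,\tilde N_K$ then belongs to $\mathcal C(\alpha,\alpha)$. By (D.4),

$$\mathsf E_i[\tau]\le CKLv=\alpha^{-(1+o(1))/(u_K-1)}.$$

*Statement (B).* Take $v=L^{-2}$ and $m_0=L^{C_2}$. By (D.1) and (D.3), for large $C_2$,

$$\log m_j\ge u_j\big[(1-1/p)C_2-C\big]\log L\ge u_j\log L.$$

So $\bar q_J\le e^{-L}/4$ for some $J\le\log(L/\log L)/\log\rho+O(1)$. By (D.4), the stages after $\tilde N_1$ contribute at most $CJLv=o(1)$ to the sum in (B.1).

It remains to get from $n_2$ to $\tilde N_1\le L^{C_2+2}$. Fix $\gamma\in(1,p\wedge2)$. The von Bahr–Esseen inequality [15] gives

$$\mathsf E_i|S_k-k\mu_i|^\gamma\le2k\,\mathsf E_i|\xi_1-\mu_i|^\gamma.$$

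Using it in (C.1) with $k=\lceil(1+\epsilon/2)\ell_i/\mu_i\rceil$, we obtain

$$\mathsf P_i(T>n)\le e^{-c_\epsilon L}+C_\epsilon Ln^{-\gamma}\qquad(n\ge n_2).$$

Before $\tilde N_1$, insert the looks $n_1$, $n_2$, and $n_{j+1}=\lceil n_j^{(1+\gamma)/2}\rceil\wedge\tilde N_1$ for $j\ge2$. They reach $\tilde N_1$ in a number of steps that is bounded independently of $\epsilon$ and $L$. Each step contributes at most

$$\tilde N_1e^{-c_\epsilon L}+C_\epsilon L\,n_j^{(1-\gamma)/2}=o(L)$$

to the sum in (B.1). Lemma B.1 completes the proof. ∎
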